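# Time-Optimal Broadcast of Many Pieces over Random Contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source holds a file of $k$ pieces, and $n$ peers want all of them. In every round each peer may download one packet from a random node. A scheduler that chooses the contacts needs $k+\lfloor\log_2 n\rfloor$ rounds, and we ask how much is lost when the contacts are random. In the random pull model, for $\log k\le c\log^2 n$, we show that the minimum completion time is

$$k+\log_2 n+\Theta\big(\sqrt{\log k}+\log\log n\big).$$

The upper bound is attained by a decentralized protocol that uses no coding. The lower bound holds even with network coding, central control and advance knowledge of all contacts. The protocol attains the same upper bound when the contacts form a random ring, so that no node uploads more than one piece per round. The main difficulty is that a peer has no spare capacity with which to make up for a useless contact. We overcome it by letting each peer defer a sparse random set of pieces, which almost any later contact can supply.

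## I. Introduction and Related Work

Peer-to-peer broadcast delivers a large file by cutting it into pieces that the peers relay to each other. It underlies BitTorrent [1] and mesh-based live streaming [9], [10]. With $k$ pieces, $n$ peers, and one upload and one download per node in each round, the best centralized schedule takes exactly $k+\lfloor\log_2 n\rfloor$ rounds [2], [3]. Such a schedule prescribes every contact. Unstructured systems use random contacts instead, and simulations have long suggested that they lose little [2], [4].

Proving this is difficult for two reasons. First, every peer must find something useful in all but about $\log_2 n$ of its contacts, even when $k$ is much larger than $n$. Second, a new piece must nearly double its number of copies in each round, while it competes with older pieces for the same contacts.

In this paper we determine the cost of random contacts. To our knowledge, no random-contact protocol, coded or not, was previously proved to finish a single-source broadcast in $k+O(\log n)$ rounds. Our contributions are the following.

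- We give a decentralized uncoded protocol that finishes in $k+\log_2 n+O(\sqrt{\log k}+\log\log n)$ rounds for $\log k\le c\log^2 n$.
- We prove a matching lower bound for all protocols in the random pull model. In that model the time $k+(1+o(1))\log_2 n$ is attainable if and only if $\log k=o(\log^2 n)$.
- We show that the upper bound also holds under random ring contacts, where the upload and download limits are exactly those of the centralized problem.

The closest earlier work is that of Sanghavi, Hajek and Massoulié [5]. Their protocol INTERLEAVE finishes in $9k+2(1+\epsilon)\log_2 n$ rounds for polynomial $k$. It respects a unit upload limit and selects pieces without looking at the other party's holdings. Our protocol does look at them, as does their protocol ADVOCATE. The latter finishes in $n+O(\log n)$ rounds when $k=n$ and each peer starts with a piece of its own. Fernandess and Malkhi [8] obtain $O(k+\log n)$ rounds without coding when the pieces start at different nodes. Coded gossip was introduced in [6]. Haeupler [7] proved that it takes $\Theta(k+\log n)$ rounds from any start, and $(1+o(1))k$ rounds under pull when sufficiently many pieces start at distinct nodes. For live streams, Bonald et al. [9] bound the chance that a given piece reaches a given peer on time. Pull-based streaming is studied in [10], [11] under a mean-field approximation. For a single piece, pull takes $\log_2 n+\log_2\ln n+O(1)$ rounds in expectation [12].

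We use several known devices: priority for the newest piece [5], [9], its combination with oldest-first requests [5], [10], [11], and the halving of copy budgets [13]. We treat packet deficits as queues, as Sinha, Paschos, Li and Modiano [14] do for acyclic networks, and we use the layered induction of [15].

Section II describes the model, and Section III gives the lower bound. Section IV presents the protocol and the main theorem, and Section V concludes. The longer proofs are in the Appendix.

## II. The Random Contact Model

There is a source and a set $V$ of $n$ peers. The file consists of pieces $1,\dots,k$, each an element of a finite alphabet $\Sigma$ with $|\Sigma|\ge2$. Initially only the source has it.

In round $t=1,2,\dots$, each peer is assigned a *supplier*, from which it may download one packet in $\Sigma$. Exactly one peer, denoted $o_t$, is supplied by the source. A packet can be relayed from the following round onward. The rounds are independent and follow one of two laws.

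- **Pull model.** Each peer independently picks a uniformly random other peer as its supplier. The source independently picks a uniformly random peer $o_t$ and replaces that peer's supplier. A peer may serve several callers, which is the soft constraint of [5].
- **Ring model.** The $n+1$ nodes are placed in a uniformly random cyclic order, and each peer is supplied by its predecessor. Every node then uploads at most one packet per round.

We write $L=\ln n$ and let $k=k(n)$. An event holds *with high probability* (w.h.p.) if its probability tends to one as $n\to\infty$. All estimates are for sufficiently large $n$.

## III. The Minimum Broadcast Time

**Definition 1.** In a protocol of the class $\Pi$, each packet is an arbitrary function of the packets that its sender received earlier, or of the file if the sender is the source. These functions may depend on random bits and on all past and future contacts, but not on the file. The *completion time* $T$ is the first round after which the packets received by each peer determine the file, whatever the file is.

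**Definition 2.** A protocol is *uncoded* if every packet is a piece. It is *decentralized* if each decision uses only $n$, $k$, the round number, private coins, and the states of the nodes in contact.

### A. A cut-set bound

Let $I_s(t)$ be the set of peers that the source's uploads after round $s$ can have reached by round $t$. Formally, $I_s(s)=\emptyset$, and $I_s(t)$ consists of $I_s(t-1)$, the peer $o_t$, and all peers supplied in round $t$ by a member of $I_s(t-1)$.

**Lemma 1.** If $0\le s<k$, $a\ge 0$ and $I_s(s+a)\ne V$, then $T\ge k+a$ for every protocol in $\Pi$.

*Proof.* By induction on $t$, everything received up to round $t$ by a peer outside $I_s(t)$ is a function of the source's first $s$ packets. Take $v\notin I_s(s+a)$. Its knowledge after round $k+a-1$ is a function of those $s$ packets and of its $k-1-s$ downloads after round $s+a$. These $k-1$ packets cannot determine the file. ∎

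### B. A lower bound on the completion time

The set $I_s(t)$ roughly doubles in each round, which explains the term $\log_2 n$. The last peers cost a further $\log\log n$ rounds. In the pull model there is a third effect. With probability $e^{-\Theta(q^2)}$, nobody calls the source's recipients for $q$ consecutive rounds. Among $k$ rounds this happens with $q$ of order $\sqrt{\log k}$, and by Lemma 1 the lost time is never recovered.

**Theorem 1.** There is a constant $c>0$ such that, for every $k$ and every protocol in $\Pi$, w.h.p.

$$T\ge k+\log_2 n+c\ln L$$

in both models, and

$$T\ge k+\log_2 n+c\big(\ln L+\min\{\sqrt{\ln k},L\}\big)$$

in the pull model.

*Proof.* See Appendix B.

## IV. The Broadcast Protocol

### A. Deficits

The source releases piece $t$ in round $t\le k$. Our protocol is uncoded, and a peer downloads a new piece whenever its supplier has one. Let $S_v(t)$ be the set of pieces held by $v$ after round $t$. A round is *wasted* by $v$ if $v$ is incomplete at its start and gains no piece. The *deficit* $W_v(t)$ is the number of rounds up to $t$ that $v$ has wasted. While $v$ is incomplete,

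$$W_v(t)=t-|S_v(t)|, \tag{1}$$

which is the number of integers in $\{1,\dots,t\}$ that $v$ does not hold. The peer finishes in round $k$ plus its final deficit.

If $v$ wastes round $t$, its supplier is a peer $u$ with $S_u(t-1)\subseteq S_v(t-1)$. Hence, by (1),

$$W_u(t-1)\ge W_v(t-1). \tag{2}$$

### B. Labels and deferred pieces

Suppose that $v$ lacks $\ell$ pieces, each held by a constant fraction of the peers. We may then hope for a waste probability of $e^{-\Theta(\ell)}$, which over $k$ rounds would require $\ell$ of order $\log k$. To do better, each peer defers a random $e^{-\Theta(\ell)}$ fraction of the pieces. Two peers rarely defer the same piece, so $\ell$ deferred pieces reduce the waste probability to $e^{-\Theta(\ell^2)}$. This is the origin of $\sqrt{\log k}$ in the upper bound.

We set

$$\ell=\big\lceil 100(\sqrt{\ln k}+\ln L)\big\rceil,\qquad P=\lceil e^{4\ell}\rceil,\qquad \varepsilon=L^{-2},\qquad \beta=e^{-6\ell}.$$

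Let $m$ be the least power of two with $m\ge L^8$, and put

$$b=20\ell,\qquad B=\Big\lfloor\log_2\frac{n}{8m}\Big\rfloor,\qquad A=b+B+1.$$

Each peer divides the positive integers into consecutive blocks of length $P$ and independently picks one uniformly random integer in each block. These integers are *deferred* by the peer. All others are *regular* for it.

New pieces are spread by means of labels. A peer carries at most one *label* $(i,w)$, where $i$ is a piece that it holds and $w$ is a weight. In round $t$ the label is *fresh* if $1\le t-i\le b$, and *mature* if $b<t-i\le A$. It is erased at the end of round $i+A$. Taking a label overwrites the previous one. Fresh labels are split and mature labels are copied, so that most pieces start doubling from exactly $m$ carriers.

### C. The optimal protocol

**Algorithm 1.** In round $t$, a peer $v$ with supplier $u$ acts as follows. All tests refer to the states at the start of the round.

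1. Draw a mode: *full sweep* with probability $\beta$, *regular sweep* with probability $\varepsilon$, and *normal* otherwise.
2. If $u$ is the source, ignore the mode and do only this step. For $t\le k$, download piece $t$, and take the label $(t,m)$ unless $v$ carries a fresh label. For $t>k$, download any missing piece.
3. Let $U$ be the set of pieces that $u$ holds and $v$ lacks. In a full sweep, select a uniformly random piece of $U$, if there is one. In a regular sweep, do the same among the pieces of $U$ that are regular for $v$.
4. In normal mode, if $u$ carries a label $(i,w)$ and $i$ is regular for $v$, there are two cases.
   - If the label is fresh, $w\ge2$, and $v$ carries no fresh label, then $v$ *applies* to $u$. The peer $u$ accepts one of its applicants, and both now carry $(i,w/2)$. The accepted applicant selects $i$ if it lacks it.
   - If the label is mature, $v$ selects $i$ if it lacks it. It also takes the label $(i,1)$, unless it carries a label of some piece $j\ge i$.
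5. If nothing has been selected and $U\ne\emptyset$, select the oldest regular piece of $U$, or the oldest piece of $U$ if none is regular. Download the selected piece.

The protocol is decentralized and uncoded.

**Theorem 2.** Let $\ln k\le10^{-9}\ln^2 n$. In both the pull model and the ring model, Algorithm 1 satisfies w.h.p.

$$T\le k+\log_2 n+O\big(\sqrt{\log k}+\log\log n\big).$$

*Proof.* See Appendix C.

The constants have not been optimized. Theorems 1 and 2 together give the following characterization.

**Corollary 1.** In the pull model with $\ln k\le10^{-9}\ln^2 n$, the least completion time attainable w.h.p. is

$$k+\log_2 n+\Theta\big(\sqrt{\log k}+\log\log n\big).$$

This holds both over $\Pi$ and over decentralized uncoded protocols. For general $k$, the time $k+(1+o(1))\log_2 n$ is attainable in the pull model if and only if $\log k=o(\log^2 n)$.

## V. Conclusion

When $\log k=o(\log^2 n)$, random contacts add only $o(\log n)$ rounds to the best centralized schedule. In the pull model we have found the exact order of this loss, and neither coding nor central control reduces that order. In the ring model our bounds match only when $\sqrt{\log k}=O(\log\log n)$, and the third term remains open for larger $k$.

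## Appendix

### A. Properties of one round

Call a probability *negligible* if it is at most $\exp(-\Omega(L^4))$. A union of $\exp(O(L^3))$ events of negligible probability has negligible probability.

We use the following inequality [16, Proposition 1.1]. If $a_{ij}\in[0,1]$, $\sigma$ is a uniformly random permutation, and $X=\sum_i a_{i\sigma(i)}$, then

$$\Pr(|X-\mathbb EX|\ge x)\le2\exp\Big(-\frac{x^2}{4\mathbb EX+2x}\Big). \tag{3}$$

By Bernstein's inequality, (3) also holds for sums of independent $[0,1]$-valued variables.

**Lemma 2.** Let the peers draw independent modes, each normal with probability at least $0.99$. In both models, conditionally on the past, the following hold.

(a) A peer's supplier is uniform over the $n$ other nodes. Two distinct peers have two prescribed suppliers with probability at most $2/n^2$.

(b) Let $R,F\subseteq V$ be disjoint, with $|R|\le L$ and $|F|\ge0.99n$. The probability that no peer of $F$ is in normal mode with a supplier in $R$ is at most $e^{-0.9|R|}$.

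(c) Let $X=\sum_v X_v$, where $X_v\in[0,1]$ is a function of the mode and the supplier of $v$. Put $\mu=\mathbb EX$. Except with negligible probability, $|X-\mu|\le L^2\sqrt\mu+L^4$.

*Proof.* (a) The marginal law is immediate. The joint probability is at most $(n-1)^{-2}$ in both models.

(b) In the pull model, condition on $o_t$. At least $0.99n-1$ peers of $F$ then succeed independently, each with probability at least $0.99|R|/(n-1)$. In the ring model, reveal the successors of the members of $R$ one at a time. Each is uniform over at least $n-L$ nodes, so it fails to be a peer of $F$ in normal mode with probability at most $0.03$.

(c) In the pull model, $X$ differs by at most one from the sum of independent terms obtained when every peer keeps its own pick. Apply (3).

In the ring model, the conditional mean $\mu^*$ of $X$ given the modes is a sum of independent terms. So $|\mu^*-\mu|\le(L^2\sqrt\mu+L^4)/4$, except with negligible probability. Fix such modes, and replace the ring by a uniform permutation of the $n+1$ nodes. Let fixed points, and the term of the source, contribute zero. The mean becomes $n\mu^*/(n+1)$, which is within one of $\mu^*$, and (3) applies. Conditioning the permutation to be a single cycle multiplies probabilities by at most $n+1$. ∎

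### B. Proof of Theorem 1

By Lemma 2(a), the expectation of $|I_s(t)|+1$ at most doubles in each round.

Take $s=0$ and $a_0=\lfloor\log_2(n/\sqrt L)\rfloor$. By Markov's inequality, w.h.p. at least $n/2$ peers lie outside $I_0(a_0)$. If $z\ge n^{0.8}$ peers lie outside in some round, then $z(z-1)/n$ of them stay outside in expectation. By Lemma 2(c), at least $z^2/(2n)$ do so, except with negligible probability.

Thus $y=z/(2n)$ starts at $1/4$ or more and satisfies $y'\ge y^2$. For the next $\lfloor\log_2L\rfloor-3$ rounds it stays at least $4^{-L/8}>n^{-0.2}$. Lemma 1 gives, w.h.p.,

$$T\ge k+\log_2 n+\tfrac12\log_2L-5. \tag{4}$$

This proves the first claim. It also proves the second when $\sqrt{\ln k}<\ln L$.

Otherwise consider the pull model and put $q=\lfloor\frac12\min\{\sqrt{\ln k},L\}\rfloor$, which tends to infinity. The first $k$ rounds contain $\lfloor k/q\rfloor$ disjoint windows $(s,s+q]$. Call a window *stalled* if, during its rounds, no peer picks any of $o_{s+1},\dots,o_{s+q}$. Windows are stalled independently, each with probability at least

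$$\Big(1-\frac q{n-1}\Big)^{nq}\ge e^{-2q^2}\ge k^{-1/2}.$$

So w.h.p. some window is stalled. For the first such window we have $|I_s(s+q)|\le q$, and the later contacts are independent of its choice. After $a=\lfloor\log_2 n-q/2\rfloor$ more rounds, the expected size of $I_s$ is at most $(q+1)2^{-q/2}n=o(n)$. By Lemma 1, w.h.p.

$$T\ge k+q+a\ge k+\log_2 n+q/2-1.$$

Averaging this bound with (4) proves the second claim. ∎

### C. Proof of Theorem 2

The proof has four steps. First, labels make almost every piece widely available by age $A$. Second, the sweeps deliver every piece eventually. Third, these two facts keep all deficits below $A+O(\ell)$ until round $k+A$. Fourth, the remaining pieces arrive within $O(\ell)$ further rounds.

Put

$$K=k+A,\qquad D=\lceil L^8\rceil,\qquad Z=\lceil e^{7\ell}\rceil,\qquad g=400\ell.$$

The assumption on $k$ gives

$$L^{100}\le e^\ell\le n^{1/100},\qquad K\le e^{\ell^2/100},\qquad A\le\log_2 n+20\ell\le D\le e^{\ell/10}.$$

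By Chernoff's bound, the following holds except with negligible probability.

> **(M)** Every piece is deferred by at most $2n/P$ peers.

In Lemmas 3, 4 and 6 we condition on deferred sets that satisfy (M).

#### Step 1: Spreading by labels

A fresh label is never overwritten. Hence the weights of the labels of piece $i$ sum to $m$ until the end of round $i+b$, unless $o_i$ did not take the label. In particular, at most $bm$ peers carry a fresh label in any round.

For $0\le a\le B$, let $N_i(a)$ be the number of peers that carry a label of piece $i$ after round $i+b+a$. Call $i$ *timely* if $N_i(0)=m$, and *late* otherwise.

**Lemma 3.** W.h.p., any $D$ consecutive pieces include fewer than $\ell$ late ones, and none of the last $D$ pieces is late.

*Proof.* Number the $m$ units of weight of a piece, and let an accepted applicant receive the upper half of its supplier's units. A late piece $i$ has a witness of one of two kinds:

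1. the peer $o_i$ carried a fresh label in round $i$; or
2. a unit and a set $Q\subseteq(i,i+b]$ of $b-\ell$ rounds, in each of which the carrier of that unit had weight at least two and no applicant.

Indeed, if (1) fails, some unit still lies in a label of weight at least two after round $i+b$. That label was split fewer than $\log_2m\le\ell$ times.

Fix a set $J$ of pieces and a candidate witness for each. Let $r_t\le b$ be the number of the chosen sets $Q$ that contain round $t$. The corresponding carriers are distinct and are determined by the past. At least $n-bm-2bn/P\ge0.99n$ peers carry no fresh label and defer none of these $r_t$ pieces. By Lemma 2(b), the requirements of round $t$ hold with conditional probability at most $e^{-0.9r_t}$.

If piece $t$ has a candidate witness of the first kind, we use instead the bound $bm/n\le e^{-2\ell-0.9r_t}$. Multiplying over rounds and summing over witnesses gives

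$$\Pr(\text{all pieces of }J\text{ are late})\le\big(e^{-2\ell}+m2^be^{-0.9(b-\ell)}\big)^{|J|}\le e^{-\ell|J|}.$$

The two assertions therefore fail with probability at most $kD^\ell e^{-\ell^2}+De^{-\ell}=o(1)$. ∎

**Lemma 4.** W.h.p., every timely piece $i$ has $N_i(B)\ge n/32$.

*Proof.* We apply Lemma 2(c) once or twice per piece and round, and discard the exceptional events.

For any piece $j$, the expected number of peers supplied by a carrier of its label is at most the number of carriers. Thus $N_j(a)\le x$ with $x\ge L^8$ implies $N_j(a+1)\le(2+2\varepsilon)x$. Since $N_j(0)\le m$,

$$N_j(a)\le m(2+2\varepsilon)^a\le2m2^a. \tag{5}$$

Now let $i$ be timely. Consider round $i+b+a+1$, where $a<B$, and suppose that $N=N_i(a)\ge m/2$. Sum (5) over the newer mature labels and add the fresh ones. This shows that at most $f_an$ peers carry a label of a piece newer than $i$, where

$$f_a=(2m2^a+bm)/n.$$

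Also $N\le f_an$.

A carrier of $i$ keeps its label if its supplier is a peer with no newer label. At least $n(1-2f_a-2/P)$ other peers have no newer label and do not defer $i$. Each of them takes the label if it is in normal mode and its supplier carries $i$. The total count of these two kinds of events has mean at most $2N$ and at least

$$N\Big(1-f_a-\frac1n\Big)+N\Big(1-2f_a-\frac2P\Big)(1-\varepsilon-\beta)\ge N(2-3f_a-2\varepsilon).$$

The deviation allowed by Lemma 2(c) is at most $3\varepsilon N$. Hence

$$N_i(a+1)\ge2N(1-1.5f_a-2.5\varepsilon).$$

Since $m2^B\le n/8$, we have $\sum_{a<B}(1.5f_a+2.5\varepsilon)\le3/8+o(1)\le1/2$. By induction, $N_i(a)\ge m2^a/2$ for all $a\le B$. Finally, $m2^B\ge n/16$. ∎

**Lemma 5.** W.h.p., for every set $H$ of $g$ timely pieces, at most $\beta n$ peers lack all of $H$ after round $\max H+A$.

*Proof.* Fix any pieces $i_1<\dots<i_g$ and put $\rho=39/40$. Let $M_0=V$, and let $M_j$ be the set of peers that lack all of $i_1,\dots,i_j$ after round $i_j+A$. Let $d_j(u)$ count the pieces among $i_{j+1},\dots,i_g$ that are regular for $u$. Define

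$$\Phi_j=\sum_{u\in M_j}\rho^{d_j(u)}.$$

A peer defers all members of a given $r$-element set with probability at most $P^{-r}$. Therefore

$$\mathbb E\rho^{d_0(u)}\le(\rho+1/P)^g\le e^{-8\ell}.$$

By Hoeffding's inequality, $\Phi_0\le e^{-8\ell}n+n^{2/3}$ except with negligible probability.

Consider round $i_j+A$, and suppose that $N_{i_j}(B)\ge n/32$. Take a peer that lacks $i_j$ and does not defer it. It downloads $i_j$ if it is in normal mode and its supplier carries the label of $i_j$. This has probability at least $1/40$. So $\Phi_j$ is bounded by a sum of the form in Lemma 2(c), with conditional mean at most $\Phi_{j-1}$. Except with negligible probability, $\Phi_j\le\Phi_{j-1}+n^{2/3}$.

There are at most $k^g=\exp(O(L^3))$ choices of the pieces. A union bound and Lemma 4 give, for all timely choices,

$$|M_g|=\Phi_g\le e^{-8\ell}n+(g+1)n^{2/3}\le\beta n.\qquad∎$$

#### Step 2: Delivery by sweeps

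Let $\tau$ be the first round after which some deficit exceeds $L^2$, or $K$ if that is smaller.

**Lemma 6.** W.h.p., after every round $t\le\tau$, each peer holds all of its regular pieces $i\le t-D$ and all pieces $i\le t-Z$.

*Proof.* Fix a piece $i$. For the first assertion, let $V'$ be the set of peers for which $i$ is regular, and put $\gamma=\varepsilon/L^2$. For the second, let $V'=V$ and $\gamma=\beta/L^2$. In both cases $|V'|\ge n/2$.

By (1), the set $U$ of Algorithm 1 has at most $L^2$ elements in every round $t\le\tau$. So a peer of $V'$ that lacks $i$, and whose supplier holds it, downloads $i$ by a sweep with probability at least $\gamma$. This uses only its private coins.

After round $i$, let $x\ge1$ be the number of peers that hold $i$, and let $y$ be the number in $V'$ that lack it. We claim that in every round $t\le\tau$ the ratio $y/x$ shrinks in expectation by a factor $1-\gamma/16$. If $x\ge n/4$, the expectation of $y$ already shrinks by $1-\gamma/4$.

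Otherwise $y\ge n/4$. Thin the sweeps so that each succeeds with probability exactly $\gamma$ when the supplier is a peer holding $i$. Let $X$ count the successes. By Lemma 2(a),

$$\mu=\mathbb EX=\gamma xy/n\in[\gamma x/4,\gamma x],\qquad\mathbb E[X(X-1)]\le2\mu^2.$$

Since $\min\{X,x\}\ge X-X(X-1)/x$, we obtain $\mathbb E\min\{X,x\}\ge\mu/2\ge\gamma x/8$. The claim follows from

$$\frac{x}{x+X}\le1-\frac{\min\{X,x\}}{2x}.$$

The ratio starts at $n$ or less, and it is at least $1/n$ whenever it is positive. So the probability that $t\le\tau$ and $y>0$, at a round $t\ge i+L^4/\gamma$, is at most $n^2e^{-L^4/16}$. In the two cases, $L^4/\gamma$ is at most $D$ and $Z$ respectively. A union bound completes the proof. ∎

#### Step 3: Bounding the deficits

Let $\mathcal G_t$ be the event that the following hold after round $t$.

- **(G1)** Any $D$ consecutive pieces of index at most $t-A$ include fewer than $\ell$ late ones.
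- **(G2)** For any $g$ timely pieces of index at most $t-A$, at most $\beta n$ peers lack all of them.
- **(G3)** Each peer holds its regular pieces $i\le t-D$ and all pieces $i\le t-Z$.

This event is determined by the history up to round $t$, including the deferred sets. Let $\mathcal G$ be the event that $\mathcal G_t$ holds for all $t\le\tau$. By Lemmas 3, 5 and 6, $\mathcal G$ holds w.h.p. Put

$$Y^*=A+\ell+g,\qquad\Lambda=Y^*+2\ell+2.$$

**Lemma 7.** W.h.p., at most $e^{-\ell^2/2}n$ peers have $W_v(\tau)>\Lambda$.

*Proof.* Fix a peer $v$. We treat its regular and its deferred pieces separately.

*Regular pieces.* Let $Y(t)$ be the number of regular integers in $\{1,\dots,t\}$ that $v$ does not hold after round $t$. Integers above $k$ count as not held. Then

$$Y(t)-Y(t-1)=\mathbf 1\{v\text{ gains no regular piece in round }t\}-\mathbf 1\{v\text{ defers }t\}. \tag{6}$$

Call a round $t\le K$ *unlucky* if $\mathcal G_{t-1}$ holds, $Y(t-1)\ge Y^*$, and $v$ gains no regular piece.

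Suppose that the first two conditions hold. Then $v$ lacks at least $\ell+g$ regular integers that are at most $t-1-A$. They are genuine pieces, because $t\le k+A$. By (G3) they exceed $t-1-D$, so by (G1) at least $g$ of them are timely. By (G2), the supplier is a peer that lacks all of these with probability at most $\beta$. It is the source with probability $1/n\le\beta$, and a full sweep has probability $\beta$. In all other cases $v$ downloads a regular piece. So each round is unlucky with conditional probability at most $3\beta$.

Suppose that $\mathcal G$ holds and $Y(t)>Y^*+\ell$ for some $t\le\tau$. Take the least $s$ such that $Y\ge Y^*$ throughout $[s,t]$. Then $Y(s)=Y^*$. Put $j=\lfloor(t-s)/P\rfloor$. The interval $(s,t]$ contains at least $j-1$ deferred integers. By (6), at least $\ell+j$ of the $(j+1)P$ rounds after $s$ are unlucky. For fixed $s$ and $j$, this has probability at most

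$$\binom{(j+1)P}{\ell+j}(3\beta)^{\ell+j}\le(3eP\beta)^{\ell+j}\le e^{-\ell(\ell+j)}.$$

Summing over $s$ and $j$ gives

$$\Pr\Big(\mathcal G\text{ and }\max_{t\le\tau}Y(t)>Y^*+\ell\Big)\le2Ke^{-\ell^2}. \tag{7}$$

*Deferred pieces.* Call $u\ne v$ a *twin* of $v$ if they defer $\ell$ common integers in some interval $(t-Z,t]$ with $t\le K$. Such an interval meets at most $2e^{3\ell}$ blocks. The two peers make the same choice in each block independently, with probability $1/P$. So $u$ is a twin with probability at most

$$K\,\frac{(2e^{3\ell}/P)^\ell}{\ell!}\le Ke^{-\ell^2}.$$

The contacts are independent of the deferred sets. Therefore

$$\Pr(\text{a twin supplies }v\text{ in some round }t\le K)\le K^2e^{-\ell^2}. \tag{8}$$

Suppose now that $\mathcal G$ holds, that $Y\le Y^*+\ell$ up to round $\tau$, and that $W_v(\tau)>\Lambda$. Then $v$ wastes some round $t\le\tau$ with $W_v(t-1)=\Lambda$. By (1), it lacks at least $\ell+2$ deferred integers in $\{1,\dots,t-1\}$. At most two of them exceed $t-1-D$, since $D\le P$. By (G3), the others are pieces in $(t-1-Z,\ t-1-D]$. The supplier lacks all of them, so by (G3) it defers all of them. It is therefore a twin.

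By (7) and (8),

$$\Pr(\mathcal G\text{ and }W_v(\tau)>\Lambda)\le3K^2e^{-\ell^2}\le e^{-0.9\ell^2}.$$

Markov's inequality completes the proof. ∎

The next lemma passes from most peers to all peers.

**Lemma 8.** Fix integers $s$, $\Delta$, $w$ and a number $0<p\le\min\{\Delta^{-4},1/2\}$. Outside an event of probability at most $2p$, the following holds for every $t\in[s,s+\Delta]$. If $W_v(s)\le w$ for all $v$, and at most $pn$ peers have $W_v(t)\ge w$, then $W_v(t)<w+\ell$ for all $v$.

*Proof.* For $j\ge0$, put $p_j=p^{2^j}$ and $V_j(t)=\{v:W_v(t)\ge w+4j\}$. These sets increase with $t$.

Call a round $t'\in(s,s+\Delta]$ a *$j$-hit* for $v$ if $|V_j(t'-1)|\le p_jn$ and the supplier of $v$ lies in $V_j(t'-1)$. Its conditional probability is at most $p_j$. Hence $v$ has four $j$-hits with probability at most $(\Delta p_j)^4\le p_j^3$. By Markov's inequality, outside an event of probability $\sum_jp_j\le2p$, for every $j$ at most $p_j^2n=p_{j+1}n$ peers have four $j$-hits.

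Suppose that $|V_j(t)|\le p_jn$. A peer of $V_{j+1}(t)$ has wasted four rounds in $(s,t]$ while already in $V_j$. By (2), each of these rounds is a $j$-hit. Hence $|V_{j+1}(t)|\le p_{j+1}n$.

By induction, $V_j(t)$ is empty for $j=\lceil\log_2\log_2n\rceil+1$, because then $p_jn<1$. For this $j$ we have $4j\le\ell$. ∎

Apply Lemma 8 with $s=0$, $\Delta=K$, $w=\Lambda+1$, $p=e^{-\ell^2/2}$ and $t=\tau$. Together with Lemma 7, it shows that w.h.p. every deficit at round $\tau$ is at most $\Lambda+\ell$. Put $h=405\ell$. Then $\Lambda+\ell\le A+h<L^2$, so $\tau=K$. Thus, w.h.p.,

$$W_v(K)\le A+h\quad\text{for all }v. \tag{9}$$

#### Step 4: The last pieces

By (1) and (9), after round $K$ each peer lacks at most $h$ pieces. Moreover, w.h.p. every piece is then held by at least $n/32$ peers. For pieces up to $K-D$ this follows from (G3) and (M). The remaining pieces are among the last $D$, so it follows from Lemmas 3 and 4.

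Condition on a history up to round $K$ with these properties. In each later round, an incomplete peer gains a piece with conditional probability at least $1/32$. By Chernoff's bound, it is still incomplete after $128h$ more rounds with probability at most $e^{-h}\le e^{-\ell}$. By Markov's inequality, w.h.p. all but $e^{-\ell/2}n$ peers finish by round $K+128h$. Their deficits never exceed $A+128h$.

Apply Lemma 8 again, with

$$s=K,\qquad\Delta=128h+\ell+1,\qquad w=A+128h+1,\qquad p=e^{-\ell/2}.$$

W.h.p. every peer has $W_v(K+\Delta)<w+\ell=A+\Delta$. By (1), a peer that is incomplete after round $K+\Delta$ would have deficit greater than $K+\Delta-k=A+\Delta$. So all peers are complete, and

$$T\le k+A+\Delta\le k+\log_2n+O(\ell).$$

This proves Theorem 2. ∎
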